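\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bm}{\boldsymbol m}
\newcommand{\dd}{\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

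\title{Global convergence to the chiral phase in a non-reciprocal\\
two-species aggregation--diffusion system on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The global dynamics of the two-species aggregation--diffusion system with
Kuramoto kernels and antisymmetric cross-interaction is determined at low
temperature, whenever the non-reciprocal coupling is weaker than both
self-attractions. Every solution is shown to converge, up to translations, to a
steady state or a travelling wave. If the coupling matrix has non-real
eigenvalues, an open and dense set of initial data is attracted by two
mirror-symmetric travelling waves with an explicit phase lag. Otherwise such a
set is attracted by one steady state and its translates. The stationary particle
system is shown to concentrate on the same states. This establishes the
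time-crystalline order by disorder predicted by Hanai. At arbitrary temperature,
all travelling waves are classified, and every steady state is shown to be
unstable wherever they exist. The global analysis rests on a M\"obius-invariant
two-point estimate that is independent of all coupling constants.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider the system
\begin{equation}\label{eq:system}
\begin{cases}
\partial_tu_1=\sigma\partial_x^2u_1+\partial_x\big(u_1\,\partial_xW*(\alpha_1u_1+\gamma u_2)\big),\\
\partial_tu_2=\sigma\partial_x^2u_2+\partial_x\big(u_2\,\partial_xW*(\alpha_2u_2-\gamma u_1)\big),
\end{cases}
\qquad W=-\cos,
\end{equation}
for two probability densities on $\T=\R/2\pi\mathbb Z$. Here $\sigma>0$ is the
temperature, $\alpha_1,\alpha_2\in\R$ are the self-interaction strengths, and
$\gamma>0$ is the non-reciprocal coupling. This is the system of Gess and
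Nikolaev~\cite{GN} with Kuramoto kernels and equal diffusivities. It is also the
mean-field limit of the noisy non-reciprocal Kuramoto model, a basic example in
the physics of non-reciprocal phase transitions~\cite{FHLV,Han}.

The first species chases the second, and the second flees. As a result there is
no free energy to force relaxation. It is proved in~\cite{GN} that the
homogeneous state can lose stability through a Hopf bifurcation. That result
describes even solutions of small amplitude. It leaves open what general
solutions do in the ordered phase, which parameters sustain motion, and whether
the motion survives in the long-time behaviour of the particles.

These questions are delicate at low temperature. For $\sigma=0$, two point masses
at distance $\phi$ both move with velocity $\gamma\sin\phi$, whatever the value
of $\phi$. Hanai~\cite{Han} predicted that, for $\alpha_1=\alpha_2>\gamma$, weak
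noise selects $\phi=\pm\pi/2$ from this continuum, so that the system rotates
forever in a spontaneously chosen direction. The rotating state is called the
\emph{chiral phase}, and the mechanism \emph{time-crystalline order by disorder}.
We prove this prediction in the whole range of couplings for which it was made,
for an open and dense set of initial data, and we extend it to unequal species.

\subsection{Related literature}

For reciprocal interactions the equation is a gradient flow, and its phase
transitions are studied in~\cite{CGPS,CS}. The global attractor of the scalar
noisy Kuramoto equation was determined in~\cite{GPP}. The convergence results in
this setting rely on the free energy.

For non-reciprocal interactions, Fruchart, Hanai, Littlewood and
Vitelli~\cite{FHLV} identified the chiral phase and linked its boundary to
exceptional points. The prediction in~\cite{Han} is based on a Gaussian
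approximation and on simulations. Standing and travelling waves of non-reciprocal
McKean--Vlasov equations are studied in~\cite{APK} by weakly nonlinear and
numerical methods. The rigorous analysis in~\cite{GN} covers general kernels, and
its results on oscillations are local. Periodic behaviour in other mean-field
models is treated, for instance, in~\cite{CFT,LP}. We know of no earlier proof of
global convergence to the chiral phase of~\eqref{eq:system} far from onset.

Several ideas are borrowed. Sinusoidal drifts act by M\"obius
transformations~\cite{MMS}, and without noise they preserve the family of Poisson
kernels~\cite{OA}. Our two-point maximum principle is modelled on the distance
comparison arguments of Huisken~\cite{Hui} and Andrews and Bryan~\cite{AB} for
curve shortening. Travelling waves of the scalar Sakaguchi--Kuramoto equation
were constructed with Bessel functions by Vukadinovic~\cite{Vuk}. We prove the
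scalar statement that we need in Appendix~\ref{app:bessel} and claim no priority
for it. An amplitude criterion for the onset of motion, analogous to
Proposition~\ref{prop:steady}, is known for non-reciprocal Cahn--Hilliard
models~\cite{FWT}. The treatment of invariant measures follows the scheme of
Freidlin and Wentzell~\cite{FW}.

\subsection{Main contribution}

We first locate the chiral phase at every temperature. Travelling waves exist if
and only if
\begin{equation}\label{eq:chiral}
|\alpha_1-\alpha_2|<2\gamma\qquad\text{and}\qquad\alpha_1+\alpha_2>4\sigma .
\end{equation}
There are then exactly two, up to translation, and the phase lag between the
species satisfies $\cos\phi=(\alpha_2-\alpha_1)/2\gamma$
(Theorem~\ref{thm:waves}). In the same region every steady state is unstable
(Corollary~\ref{cor:unstable}). The boundary $\alpha_1+\alpha_2=4\sigma$ is the
Hopf threshold of~\cite{GN}. The other boundary consists of the exceptional
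points of the coupling matrix, and it does not move with the temperature.

Our main result is Theorem~\ref{thm:main}. Let $\gamma<\min(\alpha_1,\alpha_2)$
and let $\sigma$ be small. Then every solution converges, up to translations, to
a steady state or a travelling wave, and the generic limit is as follows.
\begin{itemize}
\item \textbf{Chiral phase.} If $|\alpha_1-\alpha_2|<2\gamma$, the two travelling
waves are asymptotically stable and attract an open and dense set of initial data.
\item \textbf{Static phases.} If $|\alpha_1-\alpha_2|\ge2\gamma$, the same holds
for one steady state. The species are aligned if $\alpha_2>\alpha_1$ and
anti-aligned if $\alpha_2<\alpha_1$.
\end{itemize}
No symmetry of the data is assumed. The coupling $\gamma$ may be arbitrarily
close to $\min(\alpha_1,\alpha_2)$, so the system need not be close to a gradient
flow.

Two facts replace the free energy. The first is the estimate
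\[
u_j(t,x)\,u_j(t,y)\sin^2\frac{x-y}2\le7\qquad(t\ge1/\sigma),
\]
valid for all data and all parameters (Proposition~\ref{prop:twopoint}). It
shows that a species either forms a single cluster or has bounded density. The
second is that both species always have the same mean velocity. This makes the
selection of $\phi$ slower than any power of $\sigma$ (Remark~\ref{rem:slow}),
so no expansion in powers of $\sigma$ can determine it. But the same identity
allows us to find all travelling waves exactly, and this determines the direction
of the slow motion.

Finally, the stationary particle system concentrates on the attracting states,
with an error exponentially small in the number of particles
(Theorem~\ref{thm:particles}). For identical attractive species it is in
macroscopic motion at low temperature for every $\gamma>0$
(Example~\ref{ex:identical}).

The arguments use the Kuramoto kernel in an essential way. We do not prove
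convergence at intermediate temperatures or for $\gamma\ge\min(\alpha_1,\alpha_2)$.

\subsection{Organization of the paper}

Notation is collected in Section~\ref{sec:setting}. Sections~\ref{sec:equilibria}
and~\ref{sec:twopoint} contain the results valid at all temperatures.
Section~\ref{sec:low} describes the possible limit sets at low temperature, and
Section~\ref{sec:main} deduces the main theorem. Particles are treated in
Section~\ref{sec:particles}. The appendices contain the scalar profile equation
and a lemma on unstable steady states.

\section{Setting}\label{sec:setting}

We regard $\C$ and $\C^2$ as real Euclidean spaces, with
$\ip ab=\Re(a\bar b)$ on $\C$. Define the order parameters, the fields and the
coupling matrix by
\[
z_j=\int_\T e^{ix}u_j\,\dd x,\qquad h=Jz,\qquad
J=\begin{pmatrix}\alpha_1&\gamma\\-\gamma&\alpha_2\end{pmatrix}.
\]
Each equation in~\eqref{eq:system} then has the form
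\begin{equation}\label{eq:FP}
\partial_tu=\sigma\partial_x^2u-\partial_x(bu),\qquad
b(t,x)=\Im\big(h(t)e^{-ix}\big)=\ip{h(t)}{ie^{ix}},
\end{equation}
with $(u,b,h)=(u_j,b_j,h_j)$. Note that $\partial_xb=-\ip h{e^{ix}}$. Testing
with $e^{ix}$ gives
\begin{equation}\label{eq:z}
\dot z_j=-\sigma z_j+S[u_j]h_j,\qquad
S[u]h:=\int ie^{ix}\ip h{ie^{ix}}\,u\,\dd x .
\end{equation}
Since $\int b_ju_j=\Im(h_j\bar z_j)$, the two mean velocities agree:
\begin{equation}\label{eq:flux}
\int b_1u_1=\int b_2u_2=\gamma\Im(\bar z_1z_2).
\end{equation}

The phase space $\X=\mathcal P(\T)^2$ is compact for the Wasserstein distance
$\mathcal W_1$. The drift is smooth in $x$ and Lipschitz in the measure, so
\eqref{eq:system} generates a continuous semiflow $\Phi_t$ on $\X$. For $t>0$
solutions are smooth and strictly positive, and $\Phi_t$ is continuous into every
$C^k$. Let $\Y\subset\X$ be the dense set of pairs of strictly positive $H^1$
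densities. With the $H^1$ topology it is a Baire space. A solution is
\emph{entire} if it is defined for all $t\in\R$. Every $\omega$-limit set is a
union of entire solutions.

The semiflow commutes with translations and with $x\mapsto-x$. The map
\begin{equation}\label{eq:exchange}
(u_1,u_2)\mapsto(u_2,u_1(\cdot+\pi))
\end{equation}
transforms~\eqref{eq:system} into the same system with $\alpha_1$ and $\alpha_2$
exchanged.

The \emph{orbit} of a state is the set of its translates. A \emph{relative
equilibrium} is a solution of the form $\boldsymbol U(x-vt)$. It is a
\emph{travelling wave} if it is not a steady state. A steady state is
\emph{linearly unstable} if its linearization has an eigenvalue with positive
real part. When $z_1z_2\ne0$, the \emph{phase lag} is $\phi=\arg(z_2/z_1)$. We
define $\phi_*\in[0,\pi]$ by
\[
\cos\phi_*=\max\Big\{-1,\min\Big\{1,\frac{\alpha_2-\alpha_1}{2\gamma}\Big\}\Big\}.
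\]

\section{Travelling waves and steady states}\label{sec:equilibria}

This section describes the relative equilibria for arbitrary parameters. Put
$\bar\alpha=(\alpha_1+\alpha_2)/2$. If $|\alpha_1-\alpha_2|<2\gamma$, the
eigenvalues of $J$ are $\bar\alpha\pm i\omega$ with $\omega=\gamma\sin\phi_*>0$,
and the eigenvectors are $(1,e^{\pm i\phi_*})$. Otherwise the eigenvalues are real.

\subsection{Classification of travelling waves}

\begin{theorem}\label{thm:waves}
Travelling waves exist if and only if~\eqref{eq:chiral} holds. In that case there
are exactly two up to translation, namely a solution
\[
u_1=U(x-vt),\qquad u_2=U(x-vt-\phi_*),\qquad
\frac\omega2<v<\omega\Big(1-\frac\sigma{\bar\alpha}\Big),
\]
and its mirror image.
\end{theorem}

\begin{proof}
By rescaling time we may take $\sigma=1$. Consider a travelling wave with speed
$v\ne0$, and put $\kappa_j=|h_j|$. The profile of $u_j$ is a translate of the
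density $U_{\kappa_j,v}$ of Lemma~\ref{lem:profile}. By part~(i) of that lemma
and~\eqref{eq:flux},
\[
v\big(1-M(\kappa_1,v)^{-1}\big)=v\big(1-M(\kappa_2,v)^{-1}\big).
\]
As $M$ is strictly increasing in $\kappa$, we get $\kappa_1=\kappa_2=:\kappa$.
Moreover $\kappa>0$, since the solution is not homogeneous. Hence $u_2$ is a
translate of $u_1$, so $z_2=e^{i\phi}z_1$, and $h_j=K(\kappa,v)z_j$ for both $j$.
Thus $K(\kappa,v)$ is an eigenvalue of $J$ with eigenvector $(1,e^{i\phi})$.

By part~(ii), $K(\kappa,v)$ is non-real and has real part greater than $2$. This
gives~\eqref{eq:chiral}, $K=\bar\alpha\pm i\omega$ and $\phi=\pm\phi_*$.
Conversely, under~\eqref{eq:chiral} each of these two values of $K$ comes from
exactly one pair $(\kappa,v)$, and this pair defines a travelling wave. The bounds
on $v$ are~\eqref{eq:speed}.
\end{proof}

\subsection{Instability of the steady states}

\begin{proposition}\label{prop:steady}
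After a translation, a non-homogeneous steady state has
$z_1,z_2\in\R\setminus\{0\}$. It is linearly unstable if
\begin{equation}\label{eq:criterion}
z_1z_2\,(|z_1|-|z_2|)>0 .
\end{equation}
This inequality holds if $z_1z_2>0$ and $\alpha_2-\alpha_1<2\gamma$, and also if
$z_1z_2<0$ and $\alpha_1-\alpha_2<2\gamma$.
\end{proposition}

\begin{proof}
Take $\sigma=1$. The drift is a gradient, so $u_j\propto\exp\ip{h_j}{e^{ix}}$.
Hence $z_j$ is a positive multiple of $h_j$, or both vanish. If one $z_j$
vanishes then so does the other, since $\gamma>0$, and the state is homogeneous.
Otherwise $z_2/z_1$ is real, and we translate so that $z_1,z_2$ are real.

Put $\varrho=z_2/z_1$ and $k_j=h_j/z_j$, so that
\begin{equation}\label{eq:k}
k_1=\alpha_1+\gamma\varrho,\qquad k_2=\alpha_2-\gamma/\varrho .
\end{equation}
Both $k_j=K(|h_j|,0)>2$ and $|z_j|=(I_1/I_0)(|h_j|)$ are strictly increasing
functions of $|h_j|$. Therefore $|z_1|-|z_2|$ has the sign of
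$k_1-k_2=\alpha_1-\alpha_2+\gamma(\varrho+1/\varrho)$. This proves the last
assertion.

We look for an odd eigenfunction with eigenvalue $\lambda>0$. The operator
$L_jf=-u_j^{-1}(u_jf')'$ is self-adjoint and positive definite on the odd
functions in $L^2(u_j)$. A perturbation $iy_j$ of $h_j$, with $y_j\in\R$, changes
the drift by $y_j\cos x$. The resulting perturbation of the density is
$y_ju_jL_j(\lambda+L_j)^{-1}\sin$, and that of $z_j$ is $iy_j\chi_j(\lambda)$,
where
\[
\chi_j(\lambda)=\ip{\sin}{L_j(\lambda+L_j)^{-1}\sin}_{L^2(u_j)}>0 .
\]
The relation $h=Jz$ has a non-trivial solution $(y_1,y_2)$ exactly when
\[
\Delta(\lambda):=\big(\chi_1(\lambda)^{-1}-\alpha_1\big)
\big(\chi_2(\lambda)^{-1}-\alpha_2\big)+\gamma^2=0 .
\]
Integration by parts gives $\chi_j(0)=\int\sin^2x\,u_j=1/k_j$, so $\Delta(0)=0$
by~\eqref{eq:k}. The solution of $L_jf=\sin$ satisfies $f'=(1-C_j/u_j)/h_j$, and
periodicity forces $2\pi C_j=I_0(h_j)^{-2}$. Hence
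\[
-\chi_j'(0)=\int u_jf'^2=\frac{m_j}{h_j^2},\qquad m_j:=1-I_0(h_j)^{-2}.
\]
It follows that $(1/\chi_j)'(0)=m_j/z_j^2$, and so
\[
\Delta'(0)=-\frac\gamma\varrho\,\frac{m_1}{z_1^2}+\gamma\varrho\,\frac{m_2}{z_2^2}
=\frac{\gamma\,(m_2-m_1)}{z_1z_2}.
\]
Since $m_j$ increases with $|z_j|$, this is negative under~\eqref{eq:criterion}.
As $\lambda\to\infty$ we have $\chi_j\to0$ and $\Delta\to+\infty$. Thus $\Delta$
has a positive zero.
\end{proof}

\begin{corollary}\label{cor:unstable}
Under~\eqref{eq:chiral} every steady state is linearly unstable. The data in $\Y$
whose solution converges to the orbit of a steady state form a meagre set.
\end{corollary}

\begin{proof}
At the homogeneous state, \eqref{eq:z} linearizes to $\dot z=(J/2-\sigma)z$, which
is unstable. The other steady states are covered by Proposition~\ref{prop:steady}.
The set of steady states is compact, so it is covered by the interiors of finitely
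many of the neighbourhoods given by Lemma~\ref{lem:meagre}.
\end{proof}

\subsection{Strong non-reciprocity}

\begin{proposition}\label{prop:strong}
Assume~\eqref{eq:chiral} and $\gamma\ge\max(\alpha_1,\alpha_2)-2\sigma$. There is a
compact invariant set $\mathcal K\subset\X$ that contains no steady state,
attracts a neighbourhood of itself uniformly, and attracts every solution with
$z(0)\neq0$.
\end{proposition}

\begin{proof}
Take $\sigma=1$. A non-homogeneous steady state satisfies~\eqref{eq:criterion}, so
$0<\varrho<1$ or $\varrho<-1$. By~\eqref{eq:k}, either $k_2<\alpha_2-\gamma\le2$ or
$k_1<\alpha_1-\gamma\le2$. Both are impossible, so the homogeneous state is the
only steady state.

View~\eqref{eq:z} as a linear equation for $z$, with coefficients determined by
the solution. If $z(0)=0$, the solution follows the heat flow and
$S[u_j(t)]=\frac12+O(e^{-4t})$. The matrix $J/2-1$ is diagonalizable, with
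eigenvalues of equal positive real part. So there is $T$, independent of the
data, such that the propagator over $[0,T]$ expands every vector by a factor of at
least $3$. By compactness there is $\varepsilon>0$ such that $|z(0)|\le\varepsilon$
implies $|z(T)|\ge2|z(0)|$.

We also have $|\dot z|\le C|z|$. Put $\varepsilon'=\varepsilon e^{-CT}$. If
$|z(t)|<\varepsilon'$, stepping backwards in time gives
$|z(0)|\le2^{-\lfloor t/T\rfloor}\varepsilon$. Hence every set $\{|z|\ge s\}$ with
$s>0$ is mapped into $\{|z|\ge\varepsilon'\}$ at all large times. The
$\omega$-limit set of $\{|z|\ge\varepsilon'/2\}$ has the required properties.
\end{proof}

\section{A two-point estimate}\label{sec:twopoint}

The quantity $u(x)u(y)\sin^2\frac{x-y}2$ is transported unchanged by every
sinusoidal drift. We show that diffusion bounds it by an absolute constant.

\begin{proposition}\label{prop:twopoint}
Let $h\colon[0,\infty)\to\C$ be any continuous function, and let $u$ be a
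probability solution of~\eqref{eq:FP}. For $t\ge1/\sigma$ and all $x,y\in\T$,
\begin{equation}\label{eq:twopoint}
u(t,x)\,u(t,y)\sin^2\frac{x-y}2\le7 .
\end{equation}
Consequently $\|u(t)\|_\infty\le28\pi/(1-|z(t)|)$, where $z=\int e^{ix}u$.
\end{proposition}

\begin{proof}
For $t>0$ and $x<y<x+2\pi$ put $\ell=\log u$ and
\[
d=\frac{y-x}2,\qquad w=\int_x^yu-\frac12,\qquad
Z=\ell(x)+\ell(y)+2\log\sin d+\frac{w^2}2 .
\]
Then $|w|\le1/2$. The maximum of $Z(t,\cdot,\cdot)$ is attained, because
$Z\to-\infty$ as $d\to0$ or $d\to\pi$. A sinusoidal drift satisfies
$(b(y)-b(x))\cot d=b'(x)+b'(y)$. Therefore
\[
\big(\partial_t+b(x)\partial_x+b(y)\partial_y\big)Z
=\sigma\Big[\ell''(x)+\ell''(y)+\ell'(x)^2+\ell'(y)^2+w\big(u'(y)-u'(x)\big)\Big].
\]
Consider a maximum point, and write $A=u(x)$, $B=u(y)$. The first-order conditions
are
\[
\ell'(x)=\cot d+wA,\qquad\ell'(y)=-\cot d-wB .
\]
The second derivative in the direction $(-1,1)$ is non-positive:
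\[
\ell''(x)+\ell''(y)-\frac2{\sin^2d}+(A+B)^2+w\big(u'(y)-u'(x)\big)\le0 .
\]
With $Q=AB\sin^2d$ we obtain, at this point,
\[
\frac{\partial_tZ}\sigma\le\frac2{\sin^2d}-(A+B)^2+4\cot^2d+\frac{A^2+B^2}2
\le\frac{6-2Q}{\sin^2d}.
\]
The right-hand side is at most $-Q$ if $Q\ge6$. The locally Lipschitz function
$F=\exp(\max Z-\frac18)$ satisfies $F\le Q$ at every maximum point. Hence
$\dot F\le-\sigma F^2$ almost everywhere on $\{F\ge6\}$, and so
$F(t)\le\max\{6,1/(\sigma t)\}$. Since $6e^{1/8}<7$, this proves~\eqref{eq:twopoint}.

Finally, integrate~\eqref{eq:twopoint} in $y$ and use
$\int u(y)\sin^2\frac{x-y}2\,\dd y\ge(1-|z|)/2$.
\end{proof}

\section{Limit sets at low temperature}\label{sec:low}

In this section and the next we fix $0<\gamma<\min(\alpha_1,\alpha_2)$ and take
$\sigma$ sufficiently small. Constants $c,C>0$ depend only on
$\alpha_1,\alpha_2,\gamma$. We write $O(\sigma^\infty)$ for a quantity that is
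$O(\sigma^n)$ for every $n$. Set
\[
\tau=\sigma^{-1/4},\qquad k_0=\tfrac12\big(\min_j\alpha_j-\gamma\big),\qquad
\Lambda=\max_j\alpha_j+\gamma ,
\]
and fix $0<\rho\le k_0/2\Lambda$ such that $\alpha_j\cos\rho-\gamma\ge\frac74k_0$
for $j=1,2$.

\subsection{Ordered species}

We begin with a single particle, $\dd X=b(t,X)\,\dd t+\sqrt{2\sigma}\,\dd B$, where
$b$ is as in~\eqref{eq:FP} and $|h|\le\Lambda$.

\begin{lemma}\label{lem:particle}
Let $T\le2\tau$. Suppose that $\dot a=b(t,a)$ and $\partial_xb(t,a(t))\le-k_0$ on
$[0,T]$. Put $Y=X-a$, represented in $[-\pi,\pi]$.
\begin{enumerate}[(i)]
\item If $|Y_0|\le\rho/2$, then $\P(\sup_{t\le T}|Y_t|\ge\rho)\le e^{-c/\sigma}$.
\item If $T=\tau$, then $\P(|Y_\tau|\ge\rho)=O(\sigma^\infty)$ and
$\E Y_\tau^4\le C\sigma^2$, uniformly in the starting point.
\item If $T=\tau$, the laws of $X_\tau$ from any two starting points are at total
variation distance at most $1/16$.
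\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $|\partial_x^2b|\le\Lambda$, we have $\partial_xb\le-k_0/2$ within
distance $\rho$ of $a$. In this region the drift of $\Psi(Y)=\exp(k_0Y^2/8\sigma)$
is at most $(k_0/4-k_0^2Y^2/16\sigma)\Psi\le k_0$. So the exit probability is at
most $(\Psi(\rho/2)+2k_0\tau)/\Psi(\rho)$.

(ii) Let $T_0$ be the first time at which $|Y|\le\rho/2$. Before $T_0$ the variable
$\xi=\cot(Y/2)$ is bounded. With $k(t)=-\partial_xb(t,a)\ge k_0$, It\^o's formula
gives
\[
\dd\xi=\big(k\xi+b(t,a)+O(\sigma)\big)\dd t+\sqrt\sigma\,s_t\,\dd B,\qquad
\tfrac12\le s_t^2\le C_0 .
\]
Let $\dot\xi_*=k\xi_*+b(t,a)$ with $\xi_*(\tau)=0$. Then $|\xi_*|\le\Lambda/k_0$ on
$[0,\tau]$. Put $\zeta=\xi-\xi_*$ and $M=2C_0/k_0$. The drift of
$\log(\zeta^2+M\sigma)$ is
\[
\frac{2k\zeta^2+\sigma s_t^2+O(\sigma|\zeta|)}{\zeta^2+M\sigma}
-\frac{2\sigma s_t^2\zeta^2}{(\zeta^2+M\sigma)^2}
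\ge\frac{k_0\zeta^2+\sigma/2-C\sigma|\zeta|}{\zeta^2+M\sigma}\ge c .
\]
This function ranges over an interval of length at most $C\log(1/\sigma)$. Hence,
in each time interval of length $C'\log(1/\sigma)$, the particle reaches
$\{|Y|\le\rho/2\}$ with conditional probability at least $1/2$. It follows that
$\P(T_0>\tau/2)=O(\sigma^\infty)$.

By (i), outside an event of probability $O(\sigma^\infty)$ we have $|Y|<\rho$ on
$[T_0,\tau]\supset[\tau/2,\tau]$. In this region the drift of $Y^4$ is at most
$-k_0Y^4+C\sigma^2$. Both claims follow.

(iii) Run two independent copies until they meet. With probability $1-o(1)$ both
stay within $\rho$ of $a$ on $[\tau/2,\tau]$. There their distance is dominated,
until they meet, by the solution of
$\dd R=-\frac{k_0}2R\,\dd t+2\sqrt\sigma\,\dd B'$ started at $2\rho$. This process
hits zero within time $\tau/2$ with probability
$1-O(\sigma^{-1/2}e^{-k_0\tau/4})$.
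\end{proof}

Write $z_j=r_je^{i\theta_j}$ and $p_j(t,x)=u_j(t,x+\theta_j(t))$ for
$x\in[-\pi,\pi]$. The next lemma shows that a cluster, once formed, persists
whatever the other species does.

\begin{lemma}\label{lem:trap}
There is $\eta>0$, independent of $\sigma$, with the following property. If
$r_j(t_0)\ge1-\eta$, then for all $t\ge t_0+\tau$
\begin{equation}\label{eq:moments}
\int x^4p_j\le C\sigma^2,\qquad r_j\ge1-C\sigma,\qquad
\int_{|x|>1}p_j=O(\sigma^\infty),
\end{equation}
and Lemma~\ref{lem:particle}(iii) applies to the drift $b_j$ on $[t-\tau,t]$.
\end{lemma}

\begin{proof}
Let $a$ solve $\dot a=b_j(t,a)$ with $a(t_0)=\theta_j(t_0)$. At time $t_0$, all but
a mass $C\eta$ of $u_j$ lies within $\rho/2$ of $a$. Suppose that
$\partial_xb_j(\cdot,a)\le-k_0$ on $[t_0,t]$, where $t\le t_0+2\tau$. By
Lemma~\ref{lem:particle}(i),
\[
-\partial_xb_j(t,a)\ge\alpha_j\ip{z_j}{e^{ia}}-\gamma
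\ge\alpha_j\big(\cos\rho-C\eta-2e^{-c/\sigma}\big)-\gamma\ge\tfrac32k_0
\]
if $\eta$ and $\sigma$ are small. The same bound holds at $t_0$. By continuity it
holds on all of $[t_0,t_0+2\tau]$.

For $t\in[t_0+\tau,t_0+2\tau]$, apply Lemma~\ref{lem:particle}(ii) on $[t-\tau,t]$.
It gives the moment and tail bounds about $a(t)$. These imply
$|\theta_j-a|\le C\sqrt\sigma$, and then~\eqref{eq:moments}. In particular
$r_j(t_0+\tau)\ge1-\eta$, and we can iterate.
\end{proof}

Along an entire solution, call species $j$ \emph{ordered} if $r_j\ge1-\eta$ at all
times, and \emph{dispersed} if $r_j\le1-\eta$ at all times. An ordered species
satisfies~\eqref{eq:moments} at all times. Lemma~\ref{lem:trap} yields the
following dichotomy:
\begin{equation}\label{eq:types}
\text{on an $\omega$-limit set, each species is ordered throughout or dispersed throughout.}
\end{equation}
By Proposition~\ref{prop:twopoint}, a dispersed species has
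$\|u_j\|_\infty\le28\pi/\eta$. Hence the covariance matrix $\Gamma[u_j]$ of
$ie^{ix}$ under $u_j$ satisfies
\begin{equation}\label{eq:cov}
S[u_j]\ge\Gamma[u_j]\ge c .
\end{equation}

Now consider an ordered species and drop the index. Let $f=he^{-i\theta}-\alpha r$
be the field exerted on it by the other species, in its own frame, and put
\[
\mu=(\mu_1,\mu_2,\mu_3)=\int\big(1-\cos x,\ \sin^2x,\ \sin x\,(1-\cos x)\big)p\,\dd x .
\]
Then $r=1-\mu_1$ and $|\mu|\le C\sigma$. From~\eqref{eq:z} and $\int\sin x\,p=0$,
\[
r\dot\theta=(\alpha r+\Re f)\mu_3+(1-\mu_2)\Im f,\qquad
\dot r=-\sigma r+(\alpha r+\Re f)\mu_2+\mu_3\Im f .
\]
Let $R(\mu,\cdot)$ denote any smooth function that is independent of $\sigma$ and
vanishes at $\mu=0$. It may change at each occurrence. In this notation,
\begin{equation}\label{eq:polar}
\dot\theta=\Im f+R(\mu,f),\qquad\dot r=-\sigma r+R(\mu,f).
\end{equation}

The shape of an ordered species is determined by the history of $f$. To state this,
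we use the norms $\|w\|_\lambda=\sup_{t\le0}\lambda^{t/\tau}|w(t)|$ for
$\lambda\in\{1,2\}$.

\begin{lemma}\label{lem:slaving}
Consider two entire solutions along which the same species is ordered. Denote
differences by $\delta$, and put $D=\sigma\|\sqrt p-\sqrt{\tilde p}\|_{L^2}$. Then
\[
|\delta\mu|\le CD,\qquad|\delta R|\le C(D+\sigma|\delta f|),\qquad
\|D\|_\lambda\le C\sigma^{3/8}\|\delta f\|_\lambda .
\]
\end{lemma}

\begin{proof}
The functions defining $\mu$ are $O(x^2)$. So the first bound follows from the
Cauchy--Schwarz inequality and~\eqref{eq:moments}. The second follows from the
first and $|\mu|\le C\sigma$.

The density $p$ solves a linear Fokker--Planck equation with drift
$\beta=b(\cdot+\theta)-\dot\theta$, and $\|\delta\beta\|_\infty\le C(D+|\delta f|)$.
Let $P$ and $\tilde P$ be the two transition kernels over $[t-\tau,t]$. We use the
following fact~\cite{DLM}: if all rows of a Markov kernel are within total
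variation distance $\vartheta$ of each other, the kernel contracts every
$f$-divergence by the factor $\vartheta$. By Lemma~\ref{lem:trap}, $P$ therefore
contracts the squared Hellinger distance by $1/16$.

The squared Hellinger distance is bounded by the relative entropy. So, by
Girsanov's theorem, replacing $P$ by $\tilde P$ changes the image of a given
measure by at most $(\tau/4\sigma)^{1/2}\sup\|\delta\beta\|_\infty$ in Hellinger
distance. Since $\sqrt{\sigma\tau}=\sigma^{3/8}$, the triangle inequality gives
\[
D(t)\le\tfrac14D(t-\tau)+C\sigma^{3/8}\sup_{[t-\tau,t]}\big(D+|\delta f|\big).
\]
Thus $\|D\|_\lambda\le\frac12\|D\|_\lambda+C\sigma^{3/8}(\|D\|_\lambda+\|\delta f\|_\lambda)$.
As $D$ is bounded, the claim follows.
\end{proof}

\subsection{Two dispersed species}

\begin{proposition}\label{prop:dd}
An entire solution with both species dispersed is the homogeneous state.
\end{proposition}

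\begin{proof}
Put $S=\operatorname{diag}(S[u_1],S[u_2])$. Then $\dot z=-\sigma z+SJz$, $S\ge c$
and $|\dot S|\le C(|z|+\sigma)$. Since $\ip z{Jz}=\sum_j\alpha_j|z_j|^2$,
\[
\frac{\dd}{\dd t}\ip z{S^{-1}z}\ge\big(c-C|z|-C\sigma\big)|z|^2 .
\]
So there is $\varepsilon>0$, independent of $\sigma$, such that either $z\equiv0$
or $|z(t)|\ge\varepsilon$ for all large $t$.

Suppose the second alternative occurs along a sequence $\sigma\to0$. After time
shifts, the Arzel\`a--Ascoli theorem in $\X$ gives a solution of~\eqref{eq:system}
with $\sigma=0$ on $[0,\infty)$. Its densities are bounded by $28\pi/\eta$, and
$|z|\ge\varepsilon$. Each density is transported by a smooth flow, so
\[
\frac{\dd}{\dd t}\sum_j\int u_j\log u_j=-\sum_j\int u_j\partial_xb_j
=\ip z{Jz}\ge c\varepsilon^2 .
\]
This contradicts the bound on the densities. Hence $z\equiv0$, and each $u_j$ is an
entire probability solution of the heat equation. It is therefore constant.
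\end{proof}

\subsection{One ordered species}

\begin{proposition}\label{prop:do}
Up to translation, there is exactly one entire solution with species~1 dispersed
and species~2 ordered. It is a linearly unstable steady state. The same holds with
the species exchanged.
\end{proposition}

\begin{proof}
The last sentence follows from~\eqref{eq:exchange}.

\emph{Step 1: The steady state.} Let $\psi=I_1/I_0\colon\R\to(-1,1)$, and fix $M$
with $\psi(M)>\gamma/\alpha_1$. For small $\sigma$ the map
\[
(G,r)\mapsto\Big(\psi^{-1}\Big(\frac{\sigma G-\gamma r}{\alpha_1}\Big),\
\psi\Big(\frac{\alpha_2r-\gamma\psi(G)}\sigma\Big)\Big)
\]
sends $[-M,0]\times[1-\eta,1]$ into itself. A fixed point gives a steady state with
$z_1=\psi(G)<0$ and $z_2=r$. Species~2 is ordered. Species~1 is dispersed, because
$|z_1|\le\psi(M)<1-C\sigma$. Thus~\eqref{eq:criterion} holds, and the state is
linearly unstable. We mark it by a star.

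\emph{Step 2: The frame of the ordered species.} For any entire solution of this
type, set
\[
q=u_1(\cdot+\theta_2),\qquad w=z_1e^{-i\theta_2},\qquad
g=h_1e^{-i\theta_2}=\alpha_1w+\gamma r_2,\qquad b=\ip g{ie^{ix}} .
\]
For species~2 we have $f=-\gamma w$. Also $\int bq=-\gamma r_2\Im w$.
So~\eqref{eq:polar} gives $\dot\theta_2=\int bq+R(\mu,w)$. Inserting this into
$\dot w=-\sigma w+\int ie^{ix}(b-\dot\theta_2)q$ yields
\begin{equation}\label{eq:g}
\dot g=\alpha_1\Gamma[q]g-\sigma g+R(\mu,w).
\end{equation}
The matrix $\Gamma[q]$ is expanding by~\eqref{eq:cov}, while $g$ stays bounded as
$t\to\infty$. Hence $|g|\le C\sigma$ at all times. Then $\Im w$ and $\dot\theta_2$
are $O(\sigma)$ as well. In the time variable $\sigma t$, the density $q$ is an
entire solution of a Fokker--Planck equation with unit diffusivity and uniformly
bounded drift. Therefore $q\ge c$.

\emph{Step 3: Comparison with the steady state.} Let $\delta$ denote the difference
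from the starred state, and put $\Theta=\sigma^{-1}\sup_{t\in\R}|\delta g|$. We have
$|\delta w|\le C(\sigma\Theta+D)$. Apply Lemma~\ref{lem:slaving} with $\lambda=1$
to all time shifts. This gives $D+|\delta R|\le C\sigma^{11/8}\Theta$. Since
$\dot r_2$, $\dot\theta_2$ and $\int bq$ vanish at the steady state,
\begin{equation}\label{eq:errors}
|\delta w|+|\dot\theta_2|\le C\sigma\Theta,\qquad
|\dot r_2|+\Big|\dot\theta_2-\int bq\Big|\le C\sigma^{11/8}\Theta .
\end{equation}
Subtracting the steady version of~\eqref{eq:g}, we find
\[
\frac{\dd}{\dd t}\delta g=(\alpha_1\Gamma[q]-\sigma)\delta g
+\alpha_1\big(\Gamma[q]-\Gamma[q_*]\big)g_*+\delta R .
\]
The expansion argument of Step~2, with $|g_*|\le C\sigma$, now gives
\begin{equation}\label{eq:Theta}
\Theta\le C\sup_t\|q-q_*\|_{L^1}.
\end{equation}

\emph{Step 4: Relative entropy.} Let $H$ denote relative entropy. Put
$V=b-\dot\theta_2-\sigma\partial_x\log q$, so that $\partial_tq=-\partial_x(qV)$ and
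$\dot w=\int ie^{ix}qV$. Since $\sigma\partial_x\log q_*=b_*$,
\[
\sigma\frac{\dd}{\dd t}H(q|q_*)=\int qV(\delta b-\dot\theta_2-V)
=-\int qV^2+\ip{\delta g}{\dot w}-\dot\theta_2\Big(\int bq-\dot\theta_2\Big).
\]
Use $\alpha_1\dot w=\dot g-\gamma\dot r_2$ and~\eqref{eq:errors}. The functional
$\mathcal L=H(q|q_*)-|\delta g|^2/(2\alpha_1\sigma)$ then satisfies
\[
\sigma\dot{\mathcal L}\le-\int qV^2+C\sigma^{19/8}\Theta^2 .
\]

Let $q_g\propto\exp(\ip g{e^{ix}}/\sigma)$. Then
$V+\dot\theta_2=-\sigma\partial_x\log(q/q_g)$. In particular
$2\pi\dot\theta_2=-\int V\,\dd x$, and $q\ge c$ gives
$\dot\theta_2^2\le C\int qV^2$. As $|g|\le C\sigma$, the density $q_g$ satisfies a
logarithmic Sobolev inequality with a uniform constant. Hence
$\int qV^2\ge c\sigma^2H(q|q_g)$. Moreover,
\[
H(q|q_g)=H(q|q_*)+H(q_*|q_g)-\sigma^{-1}\ip{\delta g}{\delta w}
\ge\mathcal L-C\sigma\Theta^2 .
\]
Altogether, $\dot{\mathcal L}\le-c\sigma\mathcal L+C\sigma^{11/8}\Theta^2$ on $\R$.
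Since $\mathcal L$ is bounded, $\mathcal L\le C\sigma^{3/8}\Theta^2$, and the same
bound holds for $H(q|q_*)$. Pinsker's inequality and~\eqref{eq:Theta} give
$\Theta^2\le C\sigma^{3/8}\Theta^2$. So $\Theta=0$. It follows that $q=q_*$, $D=0$
and $\dot\theta_2=0$.
\end{proof}

\subsection{Two ordered species}

Let $\A\subset\X$ be the union of all entire solutions with both species ordered.
This set is compact. It is invariant under the semiflow, translations and
reflection.

\begin{proposition}\label{prop:oo}
Two points of $\A$ with the same phase lag are translates of each other. On $\A$
we have $\dot\phi=\G(\phi)$, where $\G$ is an odd Lipschitz function on
$\phi(\A)\subset\T$. The zeros of $\G$ correspond exactly to the relative
equilibria in $\A$, and they lie in $\{0,\pi,\pm\phi_*\}$.
\end{proposition}

\begin{proof}
Here $f_1=\gamma r_2e^{i\phi}$ and $f_2=-\gamma r_1e^{-i\phi}$. The leading terms
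of $\dot\theta_1$ and $\dot\theta_2$ in~\eqref{eq:polar} therefore cancel, and
$\dot\phi=R((\mu^1,\mu^2),\phi)$, where $\mu^j$ belongs to species $j$.

Take two entire solutions in $\A$, with real lifts of their phase lags, and put
$D=D_1+D_2$. Then $|\delta f_j|\le C(D+|\delta\phi|)$. Lemma~\ref{lem:slaving} gives
\[
\|D\|_2\le C\sigma^{3/8}\|\delta\phi\|_2,\qquad
|\delta\dot\phi|\le C(D+\sigma|\delta\phi|).
\]
The norms are finite, since $\delta\phi$ grows at most linearly. Integrating
backwards from $t=0$,
\[
\|\delta\phi\|_2\le|\delta\phi(0)|+C\tau\sigma^{3/8}\|\delta\phi\|_2 .
\]
As $\tau\sigma^{3/8}=\sigma^{1/8}$ is small, we conclude that
$D(0)\le C|\delta\phi(0)|$. This proves the first assertion and shows that
$\dot\phi$ is a Lipschitz function of $\phi$. The function is odd by reflection
symmetry.

If $\G$ vanishes at a point, then $\phi$ is constant along the corresponding
solution. The solution stays in one orbit, so it is a relative equilibrium. The
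possible phase lags are given by Theorem~\ref{thm:waves} and
Proposition~\ref{prop:steady}.
\end{proof}

\section{Global convergence and selection of the phase}\label{sec:main}

We now combine the description of limit sets with the exact results of
Section~\ref{sec:equilibria}.

\begin{theorem}[Global dynamics at low temperature]\label{thm:main}
Let $0<\gamma<\min(\alpha_1,\alpha_2)$. There is $\sigma_0>0$ such that the
following holds for every $\sigma\in(0,\sigma_0)$.
\begin{enumerate}[(a)]
\item \emph{(Convergence)} There are finitely many orbits of relative equilibria.
For every initial datum in $\X$, the distance from the solution to one of these
orbits tends to zero in every $C^k$.
\item \emph{(Phases)} If $|\alpha_1-\alpha_2|<2\gamma$, let $\mathcal C$ be the union
of the two orbits of travelling waves. If $|\alpha_1-\alpha_2|\ge2\gamma$, exactly
one orbit of steady states is not linearly unstable, and we call it $\mathcal C$.
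Its phase lag is $0$ if $\alpha_2>\alpha_1$ and $\pi$ if $\alpha_2<\alpha_1$.
\item \emph{(Selection)} Each orbit in $\mathcal C$ is asymptotically stable. The
basin of attraction of $\mathcal C$ is open and dense in $\X$, and its intersection
with $\Y$ is open and dense in $\Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: Convergence.} By Propositions~\ref{prop:dd}--\ref{prop:oo}, there are
finitely many orbits of relative equilibria. By~\eqref{eq:types} and
Propositions~\ref{prop:dd} and~\ref{prop:do}, it remains to consider a solution
whose $\omega$-limit set lies in $\A$. Let $\phi(t)$ be a real lift of its phase
lag for large $t$. Near $\A$, the derivative $\dot\phi$ is a continuous function
of the state.

Suppose that $\liminf\phi<\limsup\phi$. Choose a level $\phi_0$ between them that is
not congruent to $0$, $\pi$ or $\pm\phi_*$. It is attained at arbitrarily large
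times with $\dot\phi\ge0$, and also with $\dot\phi\le0$. Passing to limit points
gives $\G(\phi_0)=0$, contrary to Proposition~\ref{prop:oo}.

Suppose instead that $|\phi(t)|\to\infty$, and choose any
$\phi_0\notin\{0,\pi,\pm\phi_*\}$. Modulo $2\pi$, both $\phi_0$ and $-\phi_0$ are
crossed infinitely often in the same direction. Since $\G$ is odd, again
$\G(\phi_0)=0$.

Hence $\phi(t)$ converges. By Proposition~\ref{prop:oo}, the $\omega$-limit set lies
in a single orbit, which consists of relative equilibria. Convergence in $C^k$
follows by smoothing. This proves (a).

\emph{Step 2: Density.} Define $\mathcal C$ as the set of relative equilibria in
$\A$ with phase lag $\pm\phi_*$. All travelling waves belong to it, by
Theorem~\ref{thm:waves} and Propositions~\ref{prop:dd} and~\ref{prop:do}.

Every relative equilibrium outside $\mathcal C$ is a linearly unstable steady
state. For the homogeneous state this holds because $\bar\alpha>2\sigma$. For the
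states with one ordered species it is Proposition~\ref{prop:do}. For states in $\A$
with $\phi\in\{0,\pi\}\setminus\{\phi_*\}$ it is Proposition~\ref{prop:steady}. By
(a), Lemma~\ref{lem:meagre} and Baire's theorem, $\mathcal C$ is non-empty and its
basin contains a dense subset of $\Y$.

\emph{Step 3: Stability.} Let $e\subset\A$ be an orbit of relative equilibria that
is not Lyapunov stable. We claim that some non-equilibrium solution in $\A$ tends
to $e$ as $t\to-\infty$. Take a small closed translation-invariant neighbourhood of
$e$, and solutions starting closer and closer to $e$ that leave it. The exit times
tend to infinity. Shifting them to zero gives, in the limit, an entire solution
that lies in the neighbourhood for $t\le0$ and on its boundary at $t=0$. It belongs
to $\A$ by Lemma~\ref{lem:trap}. Since $\dot\phi=\G(\phi)$ and the zeros of $\G$
are isolated, it tends to $e$ backwards in time. This proves the claim.

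Suppose now that such an $e$ lies in $\mathcal C$. Along the solution just found,
$\phi$ moves monotonically from $\pm\phi_*$ to a neighbouring zero of $\G$. It
cannot cross $0$ or $\pi$, because $\G$ is odd. So the solution converges to an
orbit $e'$ with phase lag in $\{0,\pi\}\setminus\{\phi_*\}$, and $e'$ is linearly
unstable by Step~2. By oddness, $\G$ points towards $\phi(e')$ from both sides.
Hence no non-equilibrium solution in $\A$ tends to $e'$ backwards in time. By the
claim, $e'$ is Lyapunov stable. This contradicts Lemma~\ref{lem:meagre}.

Thus each orbit in $\mathcal C$ is Lyapunov stable. By (a) it is asymptotically
stable, so its basin is open. By Lemma~\ref{lem:meagre}, a steady state in
$\mathcal C$ is not linearly unstable. This proves (b) and (c).
\end{proof}

\begin{remark}[Slowness of the selection]\label{rem:slow}
Let $\chi$ be smooth and periodic with $\chi(x)=x$ on $[-1,1]$, and put
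$\bar x_j=\theta_j+\int\chi p_j$. Once both species satisfy~\eqref{eq:moments},
\[
\frac{\dd\bar x_j}{\dd t}=\int b_ju_j
+\int\big[(\chi'-1)(b_j(\cdot+\theta_j)-\dot\theta_j)+\sigma\chi''\big]p_j
=\int b_ju_j+O(\sigma^\infty).
\]
Also $|\bar x_j-\theta_j|=|\int(\chi-\sin)p_j|\le C\sigma^{3/2}$.
By~\eqref{eq:flux}, for every $n$,
\[
|\phi(t)-\phi(s)|\le C\sigma^{3/2}+C_n\sigma^n|t-s| .
\]
The Gaussian approximation in~\cite[Eq.~(22)]{Han} gives a drift of order
$\sigma^2$. It predicts the correct limit, but the true drift is smaller than
every power of $\sigma$.
\end{remark}

\section{Application to the particle system}\label{sec:particles}

Consider $N$ particles of each species, driven by independent Brownian motions:
\[
\dd X_{j,n}=\Im\big(h^N_je^{-iX_{j,n}}\big)\dd t+\sqrt{2\sigma}\,\dd B_{j,n},\qquad
h^N=Jz^N,\qquad z_j^N=\frac1N\sum_{n=1}^Ne^{iX_{j,n}} .
\]
This elliptic diffusion on a compact torus has a unique invariant law. Let
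$\bm^N(t)\in\X$ be the pair of empirical measures, and let $\nu_N$ be its law in
the stationary regime.

\begin{theorem}\label{thm:particles}
Let $\mathcal K=\mathcal C$ in the setting of Theorem~\ref{thm:main}, or let
$\mathcal K$ be as in Proposition~\ref{prop:strong}. For every neighbourhood $O$ of
$\mathcal K$ there is $c>0$ such that $\nu_N(\X\setminus O)\le e^{-cN}$ for all
large $N$.

In the chiral case of Theorem~\ref{thm:main}, the stationary process $\bm^N$
converges in finite-dimensional distributions to a travelling wave with uniformly
distributed position and direction. In particular, if $r>0$ is the modulus of the
order parameter of the wave and $v$ its speed,
\[
\lim_{N\to\infty}\E\big[z_1^N(t)\overline{z_1^N(0)}\big]=r^2\cos(vt)
\qquad\text{for all }t\in\R .
\]
\end{theorem}

\begin{proof}
We use only that $\mathcal K$ attracts a neighbourhood of itself uniformly, and
that its basin contains a dense subset of $\Y$.

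\emph{Step 1: Finite times.} Add smooth drifts $\beta_j(t,x)$ to the particle system
and to~\eqref{eq:system}, and write $\Phi_t^\beta$ for the resulting evolution. For
$T,\varepsilon>0$ there is $c>0$ such that, for large $N$ and every initial
configuration,
\begin{equation}\label{eq:LLN}
\P\big(\mathcal W_1(\bm^N(T),\Phi^\beta_T\bm^N(0))>\varepsilon\big)\le e^{-cN}.
\end{equation}
Indeed, let $\bu(t)=\Phi_t^\beta\bm^N(0)$. Take independent particles with the same
initial positions and noises, driven by the fields of $\bu$. Their empirical
measure $\bar\bm$ has mean $\bu$. By Gronwall's lemma, the distance
in~\eqref{eq:LLN} is at most
\[
\mathcal W_1(\bar\bm(T),\bu(T))+C\int_0^T\mathcal W_1(\bar\bm(t),\bu(t))\,\dd t .
\]
This has mean $O(N^{-1/2})$, and it changes by $O(1/N)$ when one trajectory is
changed. McDiarmid's inequality gives~\eqref{eq:LLN}.

Choose an open neighbourhood $O'\subset O$ of $\mathcal K$ and a time $T$ with
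$\Phi_T(\overline{O'})\subset O'$. By~\eqref{eq:LLN}, from any configuration in $O'$
we have $\P(\bm^N(T)\notin O')\le e^{-c_1N}$.

\emph{Step 2: Reaching $O'$ at small cost.} Fix $\varepsilon>0$ and $\bm\in\X$, and
let $\bu(t)=\Phi_t\bm$. Let $\tilde\bu$ be a solution started at time $1$ from a
point of the basin that is $H^1$-close to $\bu(1)$. On $[2,3]$ interpolate between
$\bu$ and $\tilde\bu$ with a smooth cutoff in time, and call the result $\hat\bu$.
It solves~\eqref{eq:system} up to small smooth errors $\mathcal E_j$ of mean zero.
It therefore solves the system with the additional drifts
$\beta_j=-\hat u_j^{-1}\partial_x^{-1}\mathcal E_j$, supported in $t\in[2,3]$. We
can arrange that $|\beta_j|\le\varepsilon$.

Thus $\Phi^\beta_{kT}\bm\in O'$ for all large $k$. By continuity and compactness,
finitely many such drifts and a single $k$ suffice for all $\bm\in\X$, with end
points in a compact subset of $O'$. By~\eqref{eq:LLN}, the perturbed particle
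system lies in $O'$ at time $kT$ with probability at least $1/2$. By Girsanov's
theorem, its path law has relative entropy at most $N\varepsilon^2/2\sigma$ with
respect to the original one. The entropy inequality now gives, for the original
system and every initial configuration,
\[
\P(\bm^N(kT)\in O')\ge\pi_N:=\tfrac14e^{-N\varepsilon^2/\sigma}.
\]

\emph{Step 3: Stationarity.} The mass $a_N=\nu_N(\X\setminus O')$ satisfies
$a_N\le(1-\pi_N)a_N+ke^{-c_1N}$. Choosing $\varepsilon^2<c_1\sigma$ proves the first
assertion.

By uniqueness, $\nu_N$ is invariant under translations and reflection. In the
chiral case these act transitively on $\mathcal C$, so $\nu_N$ converges to the
uniform measure on $\mathcal C$. The remaining assertions follow
from~\eqref{eq:LLN}.
\end{proof}

\begin{example}[Identical species]\label{ex:identical}
Let $\alpha_1=\alpha_2=\alpha>0$, as in the Kuramoto example of~\cite{GN}. For every
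$\gamma>0$ and $\alpha>2\sigma$ there are exactly two travelling waves up to
translation. Their phase lags are $\pm\pi/2$, and all steady states are unstable.

If $\gamma<\alpha$ and $\sigma$ is small, the two waves attract an open and dense
set of data and carry the limit of the stationary particle system. This is the
prediction of~\cite{Han}. If $\gamma\ge\alpha$, Proposition~\ref{prop:strong}
applies for all $\sigma<\alpha/2$. So for all $\alpha,\gamma>0$ and all
sufficiently small $\sigma$, every limit point of the stationary process $\bm^N$ is
almost surely a non-constant solution of~\eqref{eq:system}.
\end{example}

\appendix

\section{The scalar profile equation}\label{app:bessel}

For $\kappa\ge0$ and $v\in\R$, let $U_{\kappa,v}$ be the unique probability density
on $\T$ solving $U''+((\kappa\sin x+v)U)'=0$. Then $U_{\kappa,v}(x-vt)$
solves~\eqref{eq:FP} with $\sigma=1$ and $h=\kappa e^{ivt}$. Define
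\[
a_n=\binom{2n}n\frac{(\kappa/2)^{2n}}{\prod_{l=1}^n(l^2+v^2)},\qquad
M(\kappa,v)=\sum_{n\ge0}a_n,\qquad
K(\kappa,v)=\frac\kappa{\int e^{ix}U_{\kappa,v}}\quad(\kappa>0).
\]

\begin{lemma}\label{lem:profile}
\begin{enumerate}[(i)]
\item The mean velocity $-\kappa\int\sin x\,U_{\kappa,v}$ equals $v(1-1/M(\kappa,v))$.
\item $K$ is a well-defined bijection from $(0,\infty)\times\R$ onto $\{\Re K>2\}$.
The function $K(\cdot,0)$ is real and strictly increasing, and for $v\ne0$
\begin{equation}\label{eq:speed}
\frac{\Re K}{\Re K-1}<\frac{\Im K}v<2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The case $\kappa=0$ of (i) is trivial, so let $\kappa>0$. The Fourier coefficients
$U_k=\int e^{ikx}U$ satisfy $\kappa(U_{k-1}-U_{k+1})=2(k+iv)U_k$ for $k\ge1$. The
Casoratian of two solutions has constant modulus, so decaying solutions are
proportional. Hence $U_k=I_{k+iv}(\kappa)/I_{iv}(\kappa)$.

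We use the product formula~\cite[10.31.3]{DLMF},
\[
I_\nu(\kappa)I_\mu(\kappa)=\sum_{k\ge0}
\frac{(\nu+\mu+k+1)_k\,(\kappa/2)^{\nu+\mu+2k}}{k!\,\Gamma(\nu+k+1)\Gamma(\mu+k+1)} .
\]
With $G=|\Gamma(1+iv)|^2$, it gives
\[
G|I_{iv}|^2=M,\qquad G|I_{1+iv}|^2=\sum_{n\ge1}\frac n{n+1}a_n,\qquad
G\kappa I_{iv}\overline{I_{1+iv}}=\sum_{n\ge1}(n+iv)a_n .
\]
Taking the imaginary part of $\kappa\overline{U_1}$ proves (i). Let $\E$ denote
expectation for the probability weights $\mathsf p_n\propto\frac n{n+1}a_n$ on
$n\ge1$. Then
\[
\Re K=1+\E[n],\qquad\Im K=v\,\big(1+\E[1/n]\big),
\]
and~\eqref{eq:speed} follows from Jensen's inequality.

For fixed $v$ we have $\kappa\,\partial_\kappa\E[n]=2\operatorname{Var}(n)>0$, and
$\E[n]$ increases from $1$ to $\infty$. So each level set of $\Re K$ is a smooth
curve $\kappa=\kappa(s)$, where $s=v^2\ge0$. Along it,
\[
F(n):=\frac{\dd}{\dd s}\log\mathsf p_n=A+Bn-\sum_{l=1}^n\frac1{l^2+s}
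\]
for some numbers $A,B$. This sequence is strictly convex, and $\E[F]=\E[nF]=0$.
Its piecewise linear extension is therefore negative exactly on a bounded interval
$(x_1,x_2)$ with $x_1\ge1$. Let $L$ be the affine function that agrees with $1/x$ at
$x_1$ and $x_2$. Then $F(n)(1/n-L(n))\ge0$ for all $n$, so
\[
\frac{\dd}{\dd s}\E[1/n]=\E\big[F(n)(1/n-L(n))\big]\ge0 .
\]
Hence, on each level set, $\Im K$ is an odd, strictly increasing and unbounded
function of $v$. This proves (ii).
\end{proof}

\section{Basins of unstable steady states}

The following is a standard cone argument, adapted to the translation symmetry.

\begin{lemma}\label{lem:meagre}
The orbit of a linearly unstable steady state $\bu^*$ has a closed
translation-invariant neighbourhood $\mathcal N\subset\X$ such that the data whose
solution eventually stays in $\mathcal N$ form a meagre subset of $\Y$.
\end{lemma}

\begin{proof}
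If $\bu^*$ is homogeneous, let $\Pi$ be the identity. Otherwise assume $z_1^*>0$ and
put $\Pi\bu=\bu(\cdot+\arg z_1)$, which maps into the slice $\{\Im z_1=0\}$. By
smoothing, $\Psi_n=\Pi\circ\Phi_n$ is $C^1$ in $H^1$ where it is defined, and
$\Psi_{n+1}=\Psi_1\circ\Psi_n$.

The derivative of $\Psi_1$ at $\bu^*$ is compact. It has an eigenvalue outside the
unit disc, since $\Pi$ removes only the neutral direction $\partial_x\bu^*$. Split
tangent vectors to the slice as $\xi=\xi^u+\xi^c$, according to the spectrum outside
and inside the closed unit disc. In adapted norms there is an $H^1$ ball $B$ about
$\bu^*$ with the following property. If two points of $B$ in the slice have
difference in the open cone $\{\|\xi^u\|>\|\xi^c\|\}$, then so do their images under
$\Psi_1$, and $\|\xi^u\|$ grows by a fixed factor greater than one. Choose
$\mathcal N$ with $\Psi_1(\mathcal N)\subset B$.

For $n\ge2$, the set $F_n$ of data in $\Y$ whose solution lies in $\mathcal N$ for
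all $t\ge n-1$ is closed. Suppose it has an interior point $\bu_0$. Solutions of the
adjoint linearized equation satisfy
$\|\partial_t\varphi+\sigma\partial_x^2\varphi\|_{L^2}\le C\|\varphi\|_{H^1}$, and so
they have the backward uniqueness property~\cite{LM}. Hence $D\Phi_n(\bu_0)$ has
dense range, and $D\Psi_n(\bu_0)$ has dense range in the slice. Some direction $\xi$
is therefore mapped into the open cone. For small $s>0$, the points $\Psi_k(\bu_0)$
and $\Psi_k(\bu_0+s\xi)$ then separate exponentially for $k\ge n$, while both stay
in $B$. This is impossible, so every $F_n$ is nowhere dense.
\end{proof}

\end{document}
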